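\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\textnormal{\textsc{max}}}
\newcommand{\m}{\textnormal{\textsc{min}}}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\tr}{tr}

\title{A Maximum Principle for Generic Strategy Improvement\\ in Simple Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auger, Badin de Montjoye and Strozecki on their generic strategy improvement algorithm (GSIA). Every instance of GSIA solves every simple stochastic game, stopping or not. It needs at most $nq^r$ iterations when the sinks have values $0$ and $1$, there are $n$ \M{} vertices, and each of the $r$ random vertices has a distribution with denominator at most $q$. First, we obtain correctness from one elementary maximum principle, which replaces the concatenation of strategies, the analysis of absorbing sets and the limit argument of the original proof. Second, we obtain the number of iterations from the same principle and a one-line bound on a determinant, which replaces the matrix tree theorem.
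\end{abstract}

\section{Introduction}

In a \emph{simple stochastic game} (SSG), a model due to Condon~\cite{condon92}, a token travels along the arcs of a finite graph. Depending on the current vertex, its next move is decided by player \M, by player \m{} or by chance. If it arrives at a sink, \M{} receives the value of that sink from \m; if it never does, nothing is paid. To \emph{solve} the game is to find an optimal strategy for each player.

Strategy improvement algorithms do so by repeatedly replacing a strategy of \M{} by a better one. They include the Hoffman--Karp algorithm (see~\cite{condon93}), which makes local changes called switches, and the algorithm of Gimbert and Horn~\cite{gh}, which solves a deterministic game at each step. Their analysis is easiest for \emph{stopping} games, in which a sink is reached almost surely whatever the players do. In other games, a change which looks profitable may close a cycle in which \m{} keeps the token forever.

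Auger, Badin de Montjoye and Strozecki~\cite{abs} unified these algorithms in a generic one, GSIA. A step of GSIA freezes an arbitrary set $A$ of arcs at their current values, and improves the strategy in the resulting game by any method. Their main result is that GSIA is correct without the stopping assumption, and makes at most $nq^r$ iterations on a $q$-SSG with $n$ \M{} vertices and $r$ random vertices. The hard point is that an improvement in the frozen game is an improvement in the true game. To show it, they interpolate between the two strategies by an infinite sequence of non-positional ones, following an idea of~\cite{gh}. They then build a best response with the largest absorbing set, prove that this set cannot grow during a step, and deduce that the values along the sequence converge.

For switches, which correspond to freezing all arcs, the stopping assumption had been removed by Chatterjee, de Alfaro and Henzinger~\cite{cah}. Baldan, Eggert, K\"onig and Padoan~\cite{upside,lattice} also treat local improvements without it, within a theory of least fixed points of non-expansive maps. For an arbitrary set $A$, where a step may select arcs that look worse under the current values, we know of no proof other than that of~\cite{abs}.

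The number of iterations depends on the bound $q^r$ for the common denominator of the values. It is proved in~\cite{abs} by the matrix tree theorem, and independently by Skomra~\cite{skomra} through the Markov chain tree formula.

\subsection*{Contributions}

We give a new proof of the correctness of GSIA (Th.~\ref{th:correct}), of the bound on denominators (Th.~\ref{th:value}) and of the bound on iterations (Th.~\ref{th:iteration}), with no added hypothesis and the same constants. These statements, as well as Lemma~\ref{lem:same} and Prop.~\ref{prop:transfer}, come from~\cite{abs}; only the proofs differ. We assume no result on SSGs. We do not revisit the running times and the particular instances of GSIA also studied in~\cite{abs}.

Our tool, presented in Sec.~\ref{sec:basic}, is a maximum principle: if the value of a strategy exceeds a nonnegative vector somewhere, then the largest excess occurs at a vertex where this vector violates the local equations. In Sec.~\ref{sec:gsia}, we apply it once in the frozen game and once in the true game, which settles the hard point in a few lines. There is no intermediate strategy and no comparison of absorbing sets. In Sec.~\ref{sec:complexity}, the principle also supplies the vertex whose value grows by $q^{-r}$, so that anti-switches are not needed, and the denominators are bounded without transforming the graph or counting trees.

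Looking at the vertices where a difference is largest is a classical technique. It appears for Markov chains in~\cite[Th.~10.19]{bk}, and Phalakarn, Tsai and Hasuo~\cite{pth} use it for value iteration on games under the name of maximality inheritance; the vicious cycles of~\cite{upside,lattice} play a similar role. The formula we use for the determinant is also classical, and familiar from loop measures~\cite{lawler}. Our contribution is to show that these two facts suffice for GSIA.

\section{Basic Properties of Simple Stochastic Games}\label{sec:basic}

\subsection{Simple Stochastic Games}

\begin{definition}
An \emph{SSG} is a finite directed graph $G$ whose vertex set $V$ is divided into \M{} vertices $V_{\M}$, \m{} vertices $V_{\m}$, random vertices $V_R$ and sinks $V_S$. Each vertex $x$ has a nonempty set $N^+(x)$ of outneighbours. A random vertex $x$ carries a probability distribution $p_x$ with support $N^+(x)$. A sink $s$ carries a value $\val(s)\in[0,1]$, and $N^+(s)=\{s\}$.
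\end{definition}

We write $n=|V_{\M}|$ and $r=|V_R|$. Games are never assumed to be stopping. Rationality of the data matters only in Sec.~\ref{sec:complexity}, for the following class.

\begin{definition}
Let $q$ be a positive integer. A \emph{$q$-SSG} is an SSG with two sinks, of values $0$ and $1$, in which each random vertex $x$ has a positive integer $q_x\le q$ such that $q_xp_x(y)$ is an integer for all $y$.
\end{definition}

\subsection{Plays, Strategies and Values}

A \emph{general strategy} of a player selects an outgoing arc after each finite path ending at one of this player's vertices. It is \emph{positional} if the choice depends only on the last vertex $x$, and we then write $\sigma(x)$ for the outneighbour chosen by the strategy $\sigma$. Strategies are positional unless we call them general.

General strategies $\sigma$ of \M{} and $\tau$ of \m, together with a starting vertex $x$, define a random play $X=(X_0,X_1,\dots)$, in which moves from a random vertex $y$ are drawn according to $p_y$. We set $\val(X)=\val(s)$ if $X$ reaches the sink $s$, and $\val(X)=0$ if it reaches none. The expectation of $\val(X)$ is denoted by $v_{\sigma,\tau}(x)$. When both strategies are positional, $X$ is a Markov chain, and $P_{\sigma,\tau}$ denotes its transition matrix.

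Vectors are compared coordinatewise, and $v>v'$ means $v\ge v'$ and $v\ne v'$.

\begin{definition}
The \emph{value vector} of a \M{} strategy $\sigma$ is given by $v_\sigma(x)=\inf_\tau v_{\sigma,\tau}(x)$, where $\tau$ ranges over general strategies. A \emph{best response} to $\sigma$ is a strategy $\tau$ with $v_{\sigma,\tau}=v_\sigma$. The pair $(\sigma,\tau)$ is \emph{optimal} if, in addition, $v_{\rho,\tau}\le v_{\sigma,\tau}$ for every general \M{} strategy $\rho$.
\end{definition}

We add the game as a superscript when several games are involved.

\subsection{Optimality Conditions}

For a \M{} strategy $\sigma$ and a vector $g\in\mathbb R^V$, let
\[
T_\sigma g(x)=
\begin{cases}
\val(x) & \text{if } x\in V_S,\\
g(\sigma(x)) & \text{if } x\in V_{\M},\\
\min_{y\in N^+(x)}g(y) & \text{if } x\in V_{\m},\\
\sum_{y\in N^+(x)}p_x(y)g(y) & \text{if } x\in V_R.
\end{cases}
\]
The operator $T_\sigma$ is monotone. The vectors $T_\sigma g$ and $T_{\sigma'}g$ can differ only at \M{} vertices where $\sigma$ and $\sigma'$ differ. The next lemma is standard, and we prove it for completeness.

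\begin{lemma}\label{lem:opt}
Let $\sigma$ be a \M{} strategy and $v=v_\sigma$. Then $T_\sigma v=v$, and $\sigma$ has a best response. If $v(y)\le v(x)$ for every arc $(x,y)$ with $x\in V_{\M}$, then $(\sigma,\tau)$ is optimal for every best response $\tau$.
\end{lemma}

\begin{proof}
After the first move, \M{} still plays $\sigma$, while \m{} may continue with any general strategy, chosen according to that move. Taking the infimum gives $T_\sigma v=v$.

Hence some $\tau$ satisfies $v(\tau(x))=v(x)$ for all $x\in V_{\m}$, and every best response has this property too. Fix any such $\tau$. Let $\rho$ be $\sigma$ or, under the last hypothesis of the lemma, any general \M{} strategy. Under $(\rho,\tau)$, no move increases the expectation of $v(X_t)$. As $\val(X)\le\liminf_t v(X_t)$, Fatou's lemma gives $v_{\rho,\tau}\le v$, which proves both remaining claims.
\end{proof}

From now on, we use the equation $T_\sigma v_\sigma=v_\sigma$ freely, and $\tau(\sigma)$ stands for any best response to $\sigma$.

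\subsection{A Maximum Principle}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\sigma$ be a \M{} strategy and let $g\ge0$ be a vector. If the maximum of $v_\sigma-g$ is positive, then it is attained at some vertex $x$ such that $T_\sigma g(x)>g(x)$. In particular, $T_\sigma g\le g$ implies $v_\sigma\le g$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the maximum and $D$ the set of vertices attaining it. Suppose that $T_\sigma g\le g$ on $D$. Then $D$ contains no sink, because $T_\sigma g=v_\sigma$ on sinks.

Let $\tau$ always move to an outneighbour minimising $g$, and let $P=P_{\sigma,\tau}$. Outside the sinks, $Pg=T_\sigma g$ and $Pv_\sigma\ge T_\sigma v_\sigma=v_\sigma$. Thus, for $x\in D$,
\[
\sum_y P(x,y)\bigl(v_\sigma(y)-g(y)\bigr)\ \ge\ v_\sigma(x)-g(x)\ =\ \delta .
\]
The left side is an average of numbers at most $\delta$, so $P(x,y)>0$ forces $y\in D$. Under $(\sigma,\tau)$, a play starting in $D$ therefore stays in $D$ and reaches no sink. This gives $v_\sigma=0$ on $D$, whereas $v_\sigma=g+\delta>0$ there.
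\end{proof}

\section{Generic Strategy Improvement Algorithm}\label{sec:gsia}

\subsection{Game Transformation}

\begin{definition}[\cite{abs}]
Let $A$ be a set of arcs of $G$ and $\sigma$ a \M{} strategy. The game $G[A,\sigma]$ is built from $G$ by redirecting each arc $e=(x,y)$ of $A$ to a new sink $s_e$ of value $v^G_\sigma(y)$, called an \emph{$A$-sink}. An arc leaving a random vertex keeps its probability.
\end{definition}

Loops on sinks are left in place, since their new endpoint would be a sink of the same value. Strategies choose arcs, so $G$ and $H=G[A,\sigma]$ have the same positional strategies. The letter $V$ always denotes the vertex set of $G$.

We extend a vector $g\in\mathbb R^V$ to a vector $\bar g$ on the vertices of $H$ by setting $\bar g(s_{(x,y)})=g(y)$. Each arc then leads to the same number in both games, so that for every \M{} strategy $\rho$,
\begin{equation}\label{eq:bar}
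T^H_\rho\,\bar g=T^G_\rho\, g\quad\text{on } V .
\end{equation}

\begin{lemma}\label{lem:same}
Let $H=G[A,\sigma]$ and $v=v^G_\sigma$. Then $v^H_\sigma=\bar v$.
\end{lemma}

\begin{proof}
Let $h=v^H_\sigma$. We have $T^H_\sigma\bar v=\bar v$, on $V$ by~\eqref{eq:bar} and on the $A$-sinks by definition. Lemma~\ref{lem:max} in $H$ gives $h\le\bar v$.

Let $g$ be the restriction of $h$ to $V$. Then $\bar g\le h$, since $\bar g\le\bar v=h$ on the $A$-sinks. Hence $T^G_\sigma g=T^H_\sigma\bar g\le T^H_\sigma h=g$ on $V$, and Lemma~\ref{lem:max} in $G$ gives $v\le g$.
\end{proof}

\subsection{The Algorithm}

\begin{definition}[\cite{abs}]
For two \M{} strategies of a game $H$, we write $\sigma'\succ_H\sigma$ if $v^H_{\sigma'}>v^H_\sigma$ and if, moreover, $v^H_{\sigma'}(x)>v^H_\sigma(x)$ at every \M{} vertex $x$ where $\sigma'(x)\ne\sigma(x)$.
\end{definition}

\begin{algorithm}[ht]
\caption{GSIA~\cite{abs}}\label{alg:gsia}
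\DontPrintSemicolon
\KwData{an SSG $G$}
\KwResult{an optimal pair of strategies}
$\sigma\leftarrow$ any \M{} strategy\;
\While{$(\sigma,\tau(\sigma))$ is not optimal in $G$}{
  $A\leftarrow$ any set of arcs of $G$\;
  $\sigma'\leftarrow$ any \M{} strategy with $\sigma'\succ_{G[A,\sigma]}\sigma$\;
  $\sigma\leftarrow\sigma'$\;
}
\KwRet{$(\sigma,\tau(\sigma))$}
\end{algorithm}

All results below hold however the choices in Algorithm~\ref{alg:gsia} are made. Correctness requires that a strategy $\sigma'$ is always available, and that it is better than $\sigma$ in $G$. We begin with availability, for which one switch is enough.

\begin{lemma}\label{lem:progress}
If $(\sigma,\tau(\sigma))$ is not optimal in $G$, then for every set of arcs $A$ there is a strategy $\sigma'$ with $\sigma'\succ_{G[A,\sigma]}\sigma$.
\end{lemma}

\begin{proof}
Let $H=G[A,\sigma]$ and $v=v^G_\sigma$, so that $v^H_\sigma=\bar v$ by Lemma~\ref{lem:same}. By Lemma~\ref{lem:opt}, $v$ strictly increases along some arc of $G$ leaving a \M{} vertex $x$. The corresponding arc $(x,y)$ of $H$ satisfies $\bar v(x)<\bar v(y)$. Let $\sigma'$ take this arc at $x$ and agree with $\sigma$ elsewhere, and let $w=v^H_{\sigma'}$. Since $w(x)=w(y)$,
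\begin{equation}\label{eq:switch}
\bar v(x)-w(x)<\bar v(y)-w(y).
\end{equation}
So $x$ does not maximise $\bar v-w$, and at all other vertices $T^H_\sigma w=T^H_{\sigma'}w=w$. Lemma~\ref{lem:max} yields $\bar v\le w$, and by~\eqref{eq:switch} the inequality is strict at $x$. Thus $\sigma'\succ_H\sigma$.
\end{proof}

\subsection{Transfer of an Improvement}

We now come to the hard point. If the transformed game overestimated $\sigma'$, the largest error would be found at an $A$-sink, hence among the old values. It would then also be found among the old values at a vertex where the strategy changes. But at such a vertex the new estimate is strictly above the old value, so its error is larger still.

\begin{proposition}\label{prop:transfer}
If $\sigma'\succ_{G[A,\sigma]}\sigma$, then $v^G_{\sigma'}>v^G_\sigma$.
\end{proposition}

\begin{proof}
Let $H=G[A,\sigma]$, $v=v^G_\sigma$, $u=v^G_{\sigma'}$ and $w=v^H_{\sigma'}$. By Lemma~\ref{lem:same}, the hypothesis says that $w>v$ as vectors on $V$, and that $w(z)>v(z)$ whenever $\sigma'(z)\ne\sigma(z)$. It is therefore enough to prove $w\le\bar u$. Suppose that $\delta=\max(w-\bar u)$ is positive.

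Apply Lemma~\ref{lem:max} in $H$ to $\sigma'$ and $\bar u$. By~\eqref{eq:bar}, $T^H_{\sigma'}\bar u=\bar u$ on $V$, so $\delta$ is attained at an $A$-sink $s_{(x,y)}$. This means that $v(y)-u(y)=\delta$.

Now apply Lemma~\ref{lem:max} in $G$ to $\sigma$ and $u$. It gives a vertex $z$ with $v(z)-u(z)\ge\delta$ and $T^G_\sigma u(z)>u(z)=T^G_{\sigma'}u(z)$. The two strategies thus differ at $z$, and
\[
w(z)-u(z)>v(z)-u(z)\ge\delta ,
\]
contrary to the definition of $\delta$.
\end{proof}

\begin{theorem}\label{th:correct}
On every SSG, stopping or not, GSIA halts and outputs an optimal pair of strategies.
\end{theorem}

\begin{proof}
As long as the current pair is not optimal, an iteration can be carried out by Lemma~\ref{lem:progress}. By Prop.~\ref{prop:transfer}, no strategy is visited twice. There are finitely many strategies, so the loop ends, and it can only end on an optimal pair.
\end{proof}

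\section{Complexity of GSIA}\label{sec:complexity}

As in~\cite{abs}, we bound the denominators of the values by Cramer's rule, and deduce that each iteration raises the value of some \M{} vertex by at least $q^{-r}$.

\subsection{Values of \texorpdfstring{$q$}{q}-SSGs}

\begin{theorem}\label{th:value}
For every pair of strategies $(\sigma,\tau)$ of a $q$-SSG with $r$ random vertices, there is an integer $t$ with $1\le t\le q^r$ such that all coordinates of $t\,v_{\sigma,\tau}$ are integers.
\end{theorem}

\begin{proof}
Let $U$ be the set of non-sink vertices where $v_{\sigma,\tau}$ is positive. The other vertices have value $0$ or $1$, so we may assume $U\ne\emptyset$. The restriction $z$ of $v_{\sigma,\tau}$ to $U$ satisfies
\begin{equation}\label{eq:system}
(I-Q)z=b,
\end{equation}
where $Q$ is the restriction of $P_{\sigma,\tau}$ to $U\times U$, and $b(x)$ is the probability of moving from $x$ to the sink of value $1$ in one step.

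From each vertex of $U$, the chain leaves $U$ within $|U|$ steps with positive probability. The rows of $Q^{|U|}$ thus sum to less than $1$, and the eigenvalues $\lambda_i$ of $Q$ have modulus less than $1$. Expanding $\log(1-\lambda_i)$ as a power series, we get
\[
\det(I-Q)=\prod_i(1-\lambda_i)=\exp\Bigl(-\sum_{k\ge1}\frac{\tr Q^k}{k}\Bigr)\in(0,1],
\]
because $Q$ has nonnegative entries.

In~\eqref{eq:system}, multiply the equation of each random vertex $x$ by $q_x$. Both sides now have integer coefficients, and the determinant $t=\det(I-Q)\prod_{x\in U\cap V_R}q_x$ of the new system is an integer with $0<t\le q^r$. By Cramer's rule, $tz$ is an integer vector.
\end{proof}

\subsection{Bounding the Number of Iterations}

\begin{theorem}\label{th:iteration}
On a $q$-SSG with $n$ \M{} vertices and $r$ random vertices, GSIA makes at most $nq^r$ iterations.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be consecutive strategies, with value vectors $v$ and $u$ in $G$. By Prop.~\ref{prop:transfer}, $u>v$. Lemma~\ref{lem:max}, applied to $\sigma'$ and $v$, then gives a vertex $x$ with $T_{\sigma'}v(x)>v(x)=T_\sigma v(x)$. So $x$ is a \M{} vertex and $v(\sigma'(x))>v(x)$. By Th.~\ref{th:value} for the pair $(\sigma,\tau(\sigma))$, these two numbers differ by at least $q^{-r}$, whence
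\[
u(x)=u(\sigma'(x))\ge v(\sigma'(x))\ge v(x)+q^{-r}.
\]
No value decreases, so the sum of the values of the \M{} vertices gains at least $q^{-r}$ at each iteration. This sum lies in $[0,n]$, which proves the bound.
\end{proof}

\end{document}
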